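# Actions of étale-covered groupoids: a short proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quijano and Resende describe the actions of an étale-covered groupoid as quantale modules satisfying a factorization condition. We prove this from two short lemmas, using an explicit averaging formula for the action. The proof uses neither the étale case, which it reproves, nor two of the axioms for étale-covered groupoids. One condition implicit in the original must be made explicit: the factorization has to respect the anchor map. This is automatic for sheaves and over a Hausdorff locale of objects, but without it the general statement is false. We also deduce the results on sheaves and bi-actions.

## 1. Introduction

Let $G$ be an open localic groupoid. A *cover* of $G$ is a functor $J:H\to G$ from an étale groupoid that is the identity on objects and an epimorphism on arrows. Write $B$ for the frame of $G_0$, and $O$ and $Q$ for the quantales of opens of $G$ and $H$. Thus $j=J^*:O\to Q$ is an injective frame homomorphism.

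An *étale-covered groupoid* [QR, Def. 3.16] is an open groupoid with a cover satisfying two further axioms:

- $j$ is equivariant for the local bisections of $H$;
- $J\times1:H_1\times_{G_0}G_1\to G_1\times_{G_0}G_1$ is an epimorphism.

We use the same letter for a locale and its frame, and "linear" maps are required to preserve all joins. Identify $B$ with the set of elements below the unit $e$ of $Q$.

A *$Q$-locale* is a locale $X$ with a unital left $Q$-module structure such that $bx=b1\wedge x$ for $b\in B$. Its anchor $p:X\to G_0$ is given by $p^*b=b1$. Morphisms are maps of locales with $Q$-linear inverse image. Let $\alpha:Q\otimes_BX\to X$ be the module action and $\alpha_*$ its right adjoint. Define
$$\mu,\varepsilon:O\otimes_BX\to X,\qquad \mu(q\otimes x)=j(q)x,\qquad \varepsilon(q\otimes x)=(j(q)\wedge e)x .$$

**Theorem 1.** *Let $J:H\to G$ be any cover. Restriction along $J$ is an isomorphism from the category of $G$-locales onto a full subcategory of the category of $Q$-locales. For a $Q$-locale $X$ the following are equivalent.*

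*(a) $X$ comes from a $G$-locale.*

*(b) $X$ is an $O$-locale, that is, $\alpha_*=(j\otimes1)c$ for some $B$-linear frame homomorphism $c:X\to O\otimes_BX$.*

*(c) There is a $B$-linear map $c:X\to O\otimes_BX$ with $\mu c\le\mathrm{id}\le\varepsilon c$.*

*In particular, $G\text{-Loc}\cong O\text{-Loc}$ for every étale-covered groupoid $G$.*

### Previous results

Resende proved that $H$-locales and $Q$-locales form isomorphic categories [R2, Th. 3.21]. The extension to étale-covered groupoids is the main theorem of Quijano and Resende [QR, Th. 4.9]. I know of no other proof. They transfer the action axioms between $G$ and $H$ by diagram chases, and then apply Resende's theorem.

Their argument treats $j\otimes1_X$ as injective for every $X$. If it were, any factor $c$ would be $B$-linear, and accordingly [QR, Def. 4.4] does not mention $B$-linearity. However, injectivity already fails for the Lie group $\mathbb R$ (Example 5), and the theorem is false if $B$-linearity is omitted (Example 6).

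Stating $B$-linearity is our only amendment. No amendment is needed when $j\otimes1_X$ is injective, or when $G_0$ is Hausdorff, as it is for Lie groupoids (Proposition 4).

### What is new

The proof has two steps.

1. The inequalities $j(q)j(q')\le j(qq')$ and $j(q)x\le qx$ of [QR] are equalities. So $O$ is simply an ideal of $Q$.
2. Given $c$ as in (c), the inverse image of the $G$-action is the average
$$\bar c(x)=\bigvee_s s\,c(s^*x)$$
over the partial units $s$ of $Q$.

The whole argument is in Section 3 and uses only the elementary facts of Section 2. It needs no exactness property of tensor products and no previous theorem identifying actions with modules. Criterion (c) and the removal of the two extra axioms are also new.

The averaging imitates the proof of Maschke's theorem and generalizes Resende's formula $\alpha_*x=\bigvee_s s\otimes s^*x$ [R2]. Ideals of the quantales of étale groupoids were studied in [PR, §5]. The use of inverses to turn a lax equation into an equation is borrowed from [R3, Prop. 1.3].

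## 2. Standard facts

Formulas involving $g,h,\xi$ refer to generalized points. The product $g\xi$ is defined when $r(g)=p(\xi)$, and then $p(g\xi)=d(g)$. The unit and multiplication maps of a groupoid are $u$ and $m$.

**Tensor products** [JT]. The frame of a pullback over $G_0$ is the tensor product over $B$. If $f$ is an open map over $G_0$, then $f^*$ and its left adjoint $f_!$ are $B$-linear. Tensoring preserves inequalities between $B$-linear maps, so it preserves adjunctions between them.

Let $K$ be an open groupoid with object locale $G_0$, and let $p:X\to G_0$ be a map. It follows that the projection $\pi:K_1\times_{G_0}X\to X$ is open, with
$$\pi_!(q\otimes x)=p^*r_!(q)\wedge x. \tag{1}$$

Next let $a:K_1\times_{G_0}X\to X$ be any map. The anchor law $pa=d\pi_1$ says exactly that $a^*$ is $B$-linear. Suppose it holds, and that $a^*$ has a $B$-linear left adjoint $q\otimes x\mapsto qx$. Put $qq'=m_!(q\otimes q')$. Taking left adjoints of $(m^*\otimes1)a^*$ and $(1\otimes a^*)a^*$ gives
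$$a\text{ is associative}\iff (qq')x=q(q'x)\ \text{ for all }q,q',x. \tag{2}$$

**The module of an action.** If $a$ is an action, then $\tau(g,\xi)=(g^{-1},g\xi)$ is an involution and $a=\pi\tau$. Hence $a$ is open, with $a_!=\pi_!\tau^*$. By (2), the formula $qx=a_!(q\otimes x)$ makes $X$ a module over the quantale of $K$.

**Étale groupoids** [R1]. For $H$, the map $u$ is an open embedding and $e=u_!1$. For $b\in B$ and $v\in Q$ we have
$$bv=d^*b\wedge v,\qquad vb=v\wedge r^*b,\qquad u^*v=v\wedge e.$$
A *partial unit* is an element $s\in Q$ with $ss^*,s^*s\le e$. It satisfies $ss^*s=s$, and every element of $Q$ is a join of partial units. The letter $s$ always denotes a partial unit.

For an $H$-locale, taking direct images in the unit law gives $bx=p^*b\wedge x$. Thus every $H$-locale is a $Q$-locale, and by restriction so is every $G$-locale.

## 3. The proof

**Lemma 2.** *Let $F:K\to L$ be a functor between open groupoids that is the identity on objects, with $F^*$ injective. Let $f:X\to Y$ be an anchor-preserving map from a $K$-locale to an $L$-locale, with $f(h\xi)=F(h)f(\xi)$. Then*
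$$f^*(qy)=F^*(q)\,f^*(y).$$

*Proof.* Since $F^*$ is an order embedding and $F^*r^*=r^*$, we have $F^*q\le r^*b$ if and only if $q\le r^*b$. Hence $r_!F^*=r_!$, and (1) gives
$$f^*\pi_!=\pi_!(F\times f)^*.$$
The map $F\times f$ commutes with $\tau$. Composing with $\tau^*$ therefore gives $f^*a_!=a_!(F\times f)^*$. ∎

We use three cases of the lemma.

- Take $F=\mathrm{id}_H$. Then $H$-equivariant maps have $Q$-linear inverse images, so restriction is a functor $G\text{-Loc}\to Q\text{-Loc}$. Also $j$ is left $Q$-linear, because $J:H_1\to G_1$ is $H$-equivariant.
- Take $F=f=J$. Then $j(qq')=j(q)j(q')$.
- Take $F=J$ and $f=\mathrm{id}$. Then $qx=j(q)x$ in every $G$-locale, that is,
$$a_!=\mu. \tag{3}$$

Since $j$ also preserves the involution, **we identify $O$ with a subframe and two-sided ideal of $Q$**. For a $Q$-locale $X$, multiplication in the first factor makes $O\otimes_BX$ a left $Q$-module, and $\mu$ is $Q$-linear. The map $\varepsilon$ is the inverse image of $\xi\mapsto(up(\xi),\xi)$, and $\varepsilon\le\mu$.

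**Lemma 3 (averaging).** *Let $X$ be a $Q$-locale and let $c$ be as in (c). Then*
$$\bar c(x)=\bigvee_s s\,c(s^*x)$$
*is right adjoint to $\mu$ and is the inverse image of a $G$-action on $X$.*

*Proof.* First,
$$\mu\bar c(x)=\bigvee_s s\,\mu c(s^*x)\le\bigvee_s ss^*x\le x .$$

For the other adjunction inequality, let $q\in O$. We have $q\otimes\varepsilon(w)\le qw$ for all $w\in O\otimes_BX$, because on generators
$$q\otimes(q'\wedge e)y=q(q'\wedge e)\otimes y\le qq'\otimes y .$$
Now use $s=ss^*s$ and the $B$-linearity of $c$:
$$q\otimes x\ \le\ q\otimes\varepsilon c(x)\ \le\ q\,c(x)\ =\ \bigvee_{s\le q}s\,c(x)\ =\ \bigvee_{s\le q}s\,c(s^*sx)\ \le\ \bar c(qx).$$
Thus $\mathrm{id}\le\bar c\mu$, and $\mu\dashv\bar c$.

The map $\bar c$ preserves meets because it is a right adjoint, and it preserves joins by its formula. So $\bar c=a^*$ for a map $a:G_1\times_{G_0}X\to X$. We check the three action laws.

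*Anchor.* For $b\in B$ put $b'=s^*bs\in B$. Elements of $B$ commute, so $s^*b=b's^*$ and $sb'=bs$. Hence $s\,c(s^*bx)=bs\,c(s^*x)$, and $\bar c$ is $B$-linear.

*Unit.* The term $s=e$ shows that $c\le\bar c$. So $\mathrm{id}\le\varepsilon c\le\varepsilon\bar c\le\mu\bar c\le\mathrm{id}$.

*Associativity.* This follows from (2), since $X$ is a $Q$-module. ∎

**Proof of Theorem 1.**

*(a)⇒(b).* The restricted action is $a(J\times1)$, so $\alpha_*=(j\otimes1)a^*$. Take $c=a^*$.

*(b)⇒(c).* We have $\mu c=\alpha\alpha_*\le\mathrm{id}$. Also $e\otimes x\le\alpha_*x=(j\otimes1)c(x)$. Applying $u^*\otimes1$ gives $x\le\varepsilon c(x)$.

*(c)⇒(a).* Lemma 3 gives a $G$-action with $a_!=\mu$. By (3), the $Q$-module structure it induces agrees with the given one on $O$. The two structures then agree on all of $Q$. Indeed, $\mu\bar c=\mathrm{id}$ shows that every element of $X$ is a join of elements $qx$ with $q\in O$. In either structure, $v(qx)=(vq)x$ with $vq\in O$.

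*Restriction is faithful and injective on objects.* It does not change underlying maps. The module determines the anchor by $p^*b=b1$, and the action by (3).

*Restriction is full.* Let $X,Y$ be $G$-locales, and let $f:X\to Y$ have $Q$-linear inverse image. Then $f$ preserves anchors, and $\mu(1\otimes f^*)=f^*\mu$. By (3) and adjunction,
$$(1\otimes f^*)a^*\le a^*f^*.$$
Order maps of locales by their inverse images, so that composition and pairing are monotone. The inequality then reads $gf(\xi)\le f(g\xi)$. Applying it to $(g^{-1},g\xi)$ gives the reverse inequality:
$$f(g\xi)=g\bigl(g^{-1}f(g\xi)\bigr)\le g\,f(g^{-1}g\xi)=gf(\xi).$$
So $f$ is equivariant. ∎

**The étale case.** For $J=\mathrm{id}_H$, every $Q$-locale satisfies (c) with $c(x)=e\otimes x$. This recovers Resende's theorem, and shows that $\alpha_*$ is always the $B$-linear frame homomorphism
$$\alpha_*x=\bigvee_s s\otimes s^*x. \tag{4}$$

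## 4. The role of $B$-linearity

This section justifies the amendment to the statement. It is not needed for Theorem 1.

**Proposition 4.** *Let $X$ be a $Q$-locale, and let $c$ be a frame homomorphism with $\alpha_*=(j\otimes1)c$. Then $c$ is $B$-linear if $j\otimes1_X$ is injective, or if $G_0$ is Hausdorff (has closed diagonal).*

*Proof.* The first case holds because $\alpha_*$ and $j\otimes1$ are $B$-linear.

In the second case write $c=k^*$. Let $w$ be the inverse image, under $\langle pk,d\pi_1\rangle$, of the open complement of the diagonal of $G_0$. Since $k(J\times1)$ is an $H$-action, $(j\otimes1)w=0$. By (1) and $r_!j=r_!$, we get $\pi_!w=\pi_!(j\otimes1)w=0$. So $w=0$, which means $pk=d\pi_1$. ∎

**Example 5 ($j\otimes1_X$ need not be injective).** Let $G=\mathbb R$, covered by the discrete group $H=\mathbb R_{\rm disc}$. Let $\iota:X\to\mathbb R$ be the sublocale whose frame consists of the regular open sets, and give $X$ the trivial action.

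Let $w$ be the open of $\mathbb R\times X$ obtained by pulling back the complement of the diagonal of $\mathbb R^2$. Its restriction to each $\{t\}\times X$ is $\iota^*(\mathbb R\setminus\{t\})=1$, so $(j\otimes1)w=1$. But $\langle\iota,1\rangle^*w=0$, so $w\ne1$.

It follows that a factor $c$ need not itself define an action, contrary to [QR, Lemma 4.3]. Let $\mathbb S$ be the Sierpiński locale and $\chi:\mathbb R\times X\to\mathbb S$ the map classifying $w$. The map
$$\mathbb R\times X\times\mathbb S\to X\times\mathbb S,\qquad (t,\xi,\sigma)\mapsto(\xi,\ \sigma\wedge\chi(t,\xi))$$
extends the trivial $H$-action but differs from the trivial $G$-action. By the uniqueness in Theorem 1, it is not an action. Averaging replaces it by one.

**Example 6 ($B$-linearity cannot be omitted).** Let $M$ be the locale of up-sets of $\mathbb Z$. Let $G$ be its pair groupoid, and let $H=\mathbb Z_{\rm disc}\ltimes M$ be the translation groupoid, with $J(n,t)=(n+t,t)$. The spaces involved are locally compact, so their products agree with the localic products. Both $J$ and $J\times1_{G_1}$ are continuous bijections, hence epimorphisms of locales, and $j$ is equivariant by Lemma 2. So $G$ is étale-covered.

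The nonempty opens of $M$ form a completely prime filter. They define a point $\omega$ of the locale $M$, fixed by all translations. Thus the one-point locale $X$, anchored at $\omega$, is an $H$-locale. Its frame is initial, so $\alpha_*$ factors uniquely through $j\otimes1$ as a frame homomorphism. But $X$ has no $G$-action: here $G_1\times_MX=M$, and the anchor law would make $\mathrm{id}_M$ constant.

Without $B$-linearity, the two categories are not even abstractly equivalent. Taking the fibre over $0$ gives $G\text{-Loc}\simeq\mathrm{Loc}$. This category has just two subterminal objects up to isomorphism, since $x\otimes1=1\otimes x$ forces $x\in\{0,1\}$. The module category would have at least three: $\varnothing$, $X$ and $M$.

## 5. Sheaves and bi-actions

We now derive the two applications given in [QR].

### Sheaves

A *$Q$-sheaf* is a $Q$-locale whose anchor is a local homeomorphism. It is covered by its local sections, which are the opens $t$ such that $p_!(y)t=y$ for all $y\le t$. Its Hilbert module inner product is given by [QR2, Th. 3.6]:
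$$\langle x,y\rangle=\bigvee_s s\,p_!(s^*x\wedge y).$$

**Corollary 7** ([QR, Th. 4.15 and Cor. 4.17]). *For a $Q$-sheaf $X$, the following are equivalent:*

- *$X$ comes from a $G$-sheaf;*
- *$\alpha_*$ factors through $j\otimes1$;*
- *all inner products lie in $O$.*

*Hence the topos of $G$-sheaves is isomorphic to the category of $Q$-sheaves with $O$-valued inner product.*

*Proof.* Put $\lambda_y(v\otimes z)=v\,p_!(z\wedge y)$. This defines maps $Q\otimes_BX\to Q$ and $O\otimes_BX\to O$, compatible with $j$. In either tensor product,
$$w=\bigvee_t\lambda_t(w)\otimes t, \tag{5}$$
where $t$ ranges over local sections. Indeed, for $w=v\otimes z$ the right side is $\bigvee_t v\otimes(z\wedge t)=w$.

By (5), $j\otimes1$ is injective, and its image consists of those $w$ for which every $\lambda_y(w)$ lies in $O$. By (4), $\langle x,y\rangle=\lambda_y\alpha_*x$. So the last two conditions are equivalent. Since $j\otimes1$ is injective, any factor is a $B$-linear frame homomorphism, and Theorem 1 applies. ∎

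### Orbits and bi-actions

An open $x$ of a $G$-locale is *invariant* if $\pi^*x=a^*x$. Since $\tau^*$ exchanges the two sides, this is equivalent to $\pi^*x\le a^*x$, and hence to $1x\le x$. By (3), $G$ and $H$ have the same invariant opens, so
$$X/G=X/H. \tag{6}$$

Let $H'\to G'$ be a second cover, and let $X$ carry a left $G$-action and a right $G'$-action. It is a *bilocale* if each anchor is invariant under the other action and the two actions commute.

**Corollary 8** ([QR, Th. 4.23]). *The category of $G$-$G'$-bilocales is isomorphic to the category of $Q$-$Q'$-bimodules that are left $O$-locales and right $O'$-locales.*

*Proof.* By Theorem 1, it suffices to show that $X$ as above is a bilocale exactly when it is a $Q$-$Q'$-bimodule.

Suppose the anchors are invariant. Then each action is an open map over the other base. Taking left adjoints as in (2), the actions commute exactly when $(qx)q'=q(xq')$ for all opens $q,x,q'$. Applied to $H,H'$, this criterion shows that a bilocale is a bimodule.

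Conversely, in a bimodule we have $1_Q(1_Xb')=(1_Q1_X)b'\le1_Xb'$ for $b'\in B'$. So the right anchor is $G$-invariant, and symmetrically the left anchor is $G'$-invariant. Now apply the same criterion to $G,G'$. ∎

To obtain the biequivalence we must also match the objects. An *inverse-embedded quantal frame* [QR, Def. 3.3] is an involutive quantal frame $O$ that is compatibly a bimodule over the quantale $Q$ of an étale groupoid $H$. It comes with an injective homomorphism $j:O\to Q$ of frames and bimodules that preserves the involution and satisfies:

1. $j\otimes1:O\otimes_BO\to Q\otimes_BO$ is injective;
2. $m_H^*j=(j\otimes j)\nu_*$, where $\nu_*$ is right adjoint to the multiplication $\nu:O\otimes_BO\to O$;
3. $(j(q)\wedge e)1\le\bigvee_{zz^*\le q}j(z)$;
4. $j(O)$ contains the right-sided elements $b1$ of $Q$.

**Corollary 9** ([QR, Cor. 4.24]). *The bicategory of étale-covered groupoids and bilocales is biequivalent to that of inverse-embedded quantal frames and the bimodules of Corollary 8.*

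*Proof.* Let $G$ be étale-covered. Then $O$ is an involutive ideal of $Q$, which supplies the bimodule structure. Condition 1 is an axiom, condition 2 says that $J$ preserves composition, and condition 4 holds because $b1=d^*b$. The inverse law gives
$$d^*u^*q=\bigvee_{q_1q_2\le q}q_1\wedge q_2^*.$$
Each $z=q_1\wedge q_2^*$ satisfies $zz^*\le q$, which proves condition 3.

Conversely, given an inverse-embedded $O$, let $G_1$ have frame $O$ and put $J^*=j$. Since $j(O)$ is an involutive ideal containing $1$, the maps $d$, $r$ and inversion descend to $G_1$. Put $u=Ju_H$. The map $d$ is open, with $d_!=(d_H)_!j$.

Since $H$ is étale, the mirror image of (5) shows that $1_Q\otimes j$ is injective. By condition 1, so is $j\otimes j$. Condition 2 then shows that $\nu_*$ is a frame homomorphism $m^*$, with $m(J\times J)=Jm_H$. Associativity of $m$ follows from that of $\nu$, as in (2). The other groupoid laws follow by cancelling the epimorphisms $J$ and $J\times J$. Finally, $j$ is equivariant by Lemma 2. So $O$ comes from an étale-covered groupoid.

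Corollary 8 identifies the hom-categories, and sends the identity bilocale $G_1$ to $O$. The composite $X\otimes_{G'}Y$ is the orbit locale of the diagonal action on $X\times_{G'_0}Y$. By (6) it equals $X\otimes_{H'}Y$. For étale groupoids, this composite of bilocales is the bimodule tensor product $X\otimes_{Q'}Y$ [R3]. The outer actions, horizontal composites and coherence isomorphisms agree, because on both sides they are induced by the same maps on the same quotients. ∎
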